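# Sharp stability of Sasa–Satsuma breathers and of vector multisolitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alejo, Fanelli and Muñoz stated that the Sasa–Satsuma breather is orbitally stable in $H^2$. We prove that it is orbitally stable in $H^s$ if and only if $s>-\frac12$, and asymptotically stable in $L^2$ if and only if it has two humps. More generally, for every $s>-\frac12$, a solution that starts $\varepsilon$-close in $H^s$ to a multisoliton stays $C\varepsilon$-close for all time to one exact multisoliton solution. This holds for any number of solitons, allows multiple eigenvalues, and applies to the focusing matrix mKdV and NLS equations of every size.

## 1. Introduction

The Sasa–Satsuma equation is
$$u_t+u_{xxx}+6|u|^2u_x+3u(|u|^2)_x=0,\qquad u:\mathbb R^2\to\mathbb C. \tag{SS}$$
For $\alpha,\beta>0$ put
$$\zeta=\beta-i\alpha,\quad \eta=\frac{\alpha}{\alpha+i\beta},\quad v=\beta^2-3\alpha^2,\quad \varpi=-2\alpha(\alpha^2+\beta^2).$$
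The breather studied in [AFM] is $e^{i\varpi t}\Phi(x-vt)$, where
$$\Phi(x)=2\beta e^{i\alpha x}\,\frac{e^{\beta x}+\eta e^{-\beta x}}{e^{2\beta x}+2+|\eta|^2e^{-2\beta x}} .$$
The function $|\Phi|$ has two distinct maxima exactly when $\beta^2>3\alpha^2$. This breather is the member $(\mu,\nu)=(-\eta,0)$ of the family
$$u_{\zeta,\mu,\nu}=-2\beta\,\frac{f(D-\bar E)+\bar g(D-E)}{D^2-|E|^2},\qquad (\mu,\nu)\in\mathbb C^2\setminus\{0\}, \tag{1.1}$$
where $(f,g)=e^{-\zeta(x-vt)+i\varpi t}(\mu,\nu)$, $D=1+|f|^2+|g|^2$ and $E=\frac\beta\zeta(1+2fg)$.

We treat (SS) as a case of the following equations for $q(t,x)\in\mathbb C^{n\times m}$:
$$q_t+q_{xxx}+3(qq^*q_x+q_xq^*q)=0, \tag{mKdV}$$
$$iq_t+q_{xx}+2qq^*q=0. \tag{NLS}$$
Equation (SS) is (mKdV) for $q=(u,\bar u)^T$. The Manakov system is (NLS) with $(n,m)=(2,1)$.

### Previous results

- Alejo, Fanelli and Muñoz [AFM] state $H^2$ stability of $\Phi$ modulo translation and phase. See Remark 6.2 concerning their proof.
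- Ling and Su [LS] treat the Manakov system and a real two-component mKdV system, which is (SS) for $u=(q_1+iq_2)/\sqrt2$. They prove that a multisoliton with $N$ distinct eigenvalues is stable in $H^N$, with all norming constants modulated in time. A breather has $N=2$. For $\Phi$ this gives $H^2$ closeness to the four-dimensional family (1.1) with $\zeta$ fixed. To my knowledge this is the best result for these systems in unweighted spaces.
- In the scalar case $n=m=1$, Koch and Tataru [KT2] proved uniform stability of multisolitons in $H^s$ for all $s>-\frac12$. Earlier results include [MP] for NLS solitons and [AM] for real mKdV breathers; [AM] also proves asymptotic stability of right-moving real breathers. These works concern $2\times2$ Lax pairs and do not cover (SS).
- Riemann–Hilbert methods give long-time asymptotics for spatially localized data; see [R1] for (SS) and [R2] for coupled NLS.

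### Definitions

A *solution* means a solution in $C^\infty(\mathbb R;H^\infty)$, where $H^\infty=\bigcap_kH^k$. Rough data are treated in Remark 7.1.

We use the standard local well-posedness theory, with persistence of regularity and existence time depending on the norm. It holds in $H^s$ for $s\ge\frac14$ for (mKdV) [KPV], and for $s\ge0$ for (NLS) [Ts]. Those contraction arguments apply componentwise to systems. Proposition 3.1 below, whose proof works on any interval of existence, makes all solutions global.

Matrices of size $d=m+n$ are written in blocks, and $|\cdot|$ is the Hilbert–Schmidt norm. Put
$$\sigma=\begin{pmatrix}I_m&0\\0&-I_n\end{pmatrix},\qquad J=\frac\sigma2,\qquad Q=\begin{pmatrix}0&-q^*\\q&0\end{pmatrix},\qquad \mathbb C_+=\{\operatorname{Re}z>0\}.$$
For $q\in H^\infty$ and $z\in\mathbb C_+$, the *Jost matrix* $M=M[q](x,z)$ is the unique bounded solution of
$$M_x=z[J,M]+QM,\qquad M_{11}(-\infty)=I,\quad M_{22}(+\infty)=I \tag{1.2}$$
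(see Lemma 2.1). Its determinant $a(z)$ is independent of $x$. The zeros of $a$ are the *eigenvalues* of $q$.

A rational matrix function $B(z)$ is *inner* if it has no poles in $\overline{\mathbb C_+}$, $B(\infty)=I$, and $B(z)^{-1}=B(-\bar z)^*$. Then $\det B=\prod_{j=1}^N\frac{z-z_j}{z+\bar z_j}$ with $z_j\in\mathbb C_+$, and $N$ is the *degree* of $B$.

We call $q$ an *$N$-soliton* if $M[q](x,\cdot)$ is inner of degree $N$ for every $x$. These are the reflectionless potentials, with multiple eigenvalues allowed. For $m=1$ and distinct eigenvalues, Lemma 6.1 recovers the usual explicit formula.

### New results

**Theorem 1 (all multisolitons).** Let $s>-\frac12$, $N\ge1$, and let $K\subset\mathbb C_+$ be compact. There are $\varepsilon_0,C>0$, depending only on $s,N,K,m,n$, with the following property. Let $q_\circ$ be an $N$-soliton with eigenvalues in $K$, and let $q$ solve (mKdV) or (NLS) with
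$$\|q(0)-q_\circ\|_{H^s}=\varepsilon\le\varepsilon_0 .$$
Then there is an $N$-soliton solution $q^\sharp$ of the same equation such that
$$\sup_{t\in\mathbb R}\|q(t)-q^\sharp(t)\|_{H^s}\le C\varepsilon .$$
The coefficients of the eigenvalue polynomials $\prod(z-z_j)$ of $q^\sharp$ and $q_\circ$ differ by at most $C\varepsilon$. If $q$ has the form $(u,\bar u)^T$, so does $q^\sharp$. In particular the theorem holds for (SS).

**Theorem 2 (sharp orbital stability of the breather).** Let $\alpha,\beta>0$.

(a) Let $s>-\frac12$. There are $\varepsilon_0,C>0$ such that every solution of (SS) with $\|u(0)-\Phi\|_{H^s}=\varepsilon\le\varepsilon_0$ satisfies
$$\sup_{t\in\mathbb R}\|u(t)-e^{i\varpi't}\Phi(\cdot-v't)\|_{H^s}\le C\varepsilon$$
for some real constants $v',\varpi'$ with $|v'-v|+|\varpi'-\varpi|\le C\varepsilon$.

(b) Let $s\le-\frac12$ and $R>0$. There are $\delta>0$, solutions $u_j$ of (SS) and times $t_j\to0$ such that $u_j(0)\to\Phi$ in $H^s$, while $u_j(t_j)$ has $H^s$ distance at least $\delta$ from $\{f:\|f\|_{L^2}\le R\}$. In particular, orbital stability and Theorem 1 both fail for (SS) when $s\le-\frac12$.

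**Theorem 3 (asymptotic stability).**

(a) Let $c>0$. In Theorem 1 take (mKdV) and $s=0$, and let $\varepsilon_0$ depend also on $c$. Then there is an $N$-soliton solution $q^+$ that has all the properties stated for $q^\sharp$ and satisfies
$$\lim_{t\to+\infty}\|q(t)-q^+(t)\|_{L^2(x>ct)}=0 .$$

(b) Call $\Phi$ *asymptotically stable* if, for every solution of (SS) with $\|u(0)-\Phi\|_{L^2}$ sufficiently small, there is a breather $u^+$ of the form (1.1), with some speed $v^+$, such that $(u-u^+)(t,\cdot+v^+t)\to0$ in $L^2_{\rm loc}$ as $t\to+\infty$. Then $\Phi$ is asymptotically stable if and only if $\beta^2>3\alpha^2$.

Compared with [LS], Theorem 1 replaces the single space $H^N$ by every $H^s$ with $s>-\frac12$. It also allows multiple eigenvalues, gives a linear bound uniform in the norming constants, and needs no modulation. For $n=m=1$ it is the theorem of [KT2]; to my knowledge all other cases are new.

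Theorem 2(a) controls the ratio $|\nu/\mu|$ in (1.1). Translations and phase rotations leave this ratio unchanged, so stability of the whole family does not imply stability of the orbit of $\Phi$.

### Method

The strategy of removing the solitons, evolving a small solution, and restoring the solitons comes from [MV, MP, AM, KT2]. Dressing by rational matrices goes back to [ZS]; see also [TU].

Here we factor the Jost matrix, near the eigenvalues, in both orders:
$$M=L\cdot(\text{invertible})=(\text{invertible})\cdot B,\qquad L,B\ \text{inner}.$$
The left factor removes the solitons, and the right factor is the Jost matrix of $q^\sharp$. One Lipschitz estimate for these factorizations, Lemma 4.2, then yields Theorem 1. Since the multisolitons are never parametrized, multiple eigenvalues need no separate treatment.

## 2. The Jost matrix

Let $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z$, be a smooth partition of unity with compact supports. For $\rho>\frac12$ put $\|f\|_{Y^\rho}=\sup_j\|\chi_jf\|_{H^\rho}$. We use the following standard facts [RS].

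- $\|fg\|_{H^s}\lesssim\|f\|_{H^\rho}\|g\|_{H^s}$ for $|s|\le\rho$.
- $\|g\|_{H^s}^2\simeq\sum_j\|\chi_jg\|_{H^s}^2$.
- Indicator functions of intervals are uniformly bounded multipliers on $H^s$ for $|s|<\frac12$.
- If $|f|\ge\delta>0$, then $\|1/f\|_{Y^\rho}\le C(\delta,\|f\|_{Y^\rho})$.

Thus $Y^\rho$ is a Banach algebra of bounded continuous functions, and
$$\|fg\|_{H^s}\lesssim\|f\|_{Y^\rho}\|g\|_{H^s}\ \ (|s|\le\rho),\qquad \Big\|\int_{-\infty}^xfg\Big\|_{Y^{s+1}}\lesssim\|f\|_{H^s}\|g\|_{H^{s+1}}\ \ (s>-\tfrac12). \tag{2.1}$$
For the second bound, the primitive of $\chi_jfg$ has $Y^{s+1}$ norm $\lesssim\|\chi_jfg\|_{H^s}$, and we sum in $j$ by Cauchy–Schwarz.

Write $F^{\rm d}$ and $F^{\rm o}$ for the block-diagonal and off-diagonal parts of $F$, so that $[J,F]=\sigma F^{\rm o}$. We use two spaces of continuous $d\times d$ matrix functions, on $\mathbb R$ and on $(y,\infty)$ respectively:
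$$\|F\|_{\mathcal A^s}=\|F\|_{Y^{s+1}}+\|F^{\rm o}\|_{H^{s+1}},\qquad \|F\|_{\mathcal A_{>y}}=\|F\|_{L^\infty(y,\infty)}+\|F^{\rm o}\|_{L^2(y,\infty)} .$$
Since $[J,\cdot]$ is a derivation, both are Banach algebras. They are closed under adjoints and have the following property.

**(Inv)** If a square matrix $F$ with entries in the algebra satisfies $\|F\|\le R$ and $\sup_x|F(x)^{-1}|\le R$, then $\|F^{-1}\|\le C(R)$.

This follows from Cramer's rule and $[J,F^{-1}]=-F^{-1}[J,F]F^{-1}$. No constant depends on $y$.

**Lemma 2.1.** Let $s>-\frac12$ and let $K\subset\mathbb C_+$ be compact. For $q\in H^\infty$, problem (1.2) has a unique bounded solution, which is holomorphic in $z\in\mathbb C_+$ with values in $\mathcal A^s$. On $H^s$-bounded sets, the map $q\mapsto M[q]\in C(K;\mathcal A^s)$ is bounded and Lipschitz for the $H^s$ norm. The limits
$$M(-\infty,z)=\operatorname{diag}(I,*),\qquad M(+\infty,z)=\operatorname{diag}(*,I) \tag{2.2}$$
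exist uniformly on $K$.

*Proof.* For bounded solutions, the first block column of (1.2) is equivalent to
$$M_{21}=(z+\partial)^{-1}(qM_{11}),\qquad (1+T)M_{11}=I,$$
where $T=T_{q,q}$ and
$$T_{f,g}h=\int_{-\infty}^xf^*(z+\partial)^{-1}(gh).$$
By (2.1), $T_{f,g}$ has norm at most $C_0\|f\|_{H^s}\|g\|_{H^s}$ on $Y^{s+1}$. We bound $(1+T)^{-1}$ when $\|q\|_{H^s}\le R$.

First let $s\le0$. For disjoint intervals $I_j$ we have
$$\sum_j\|1_{I_j}q\|_{H^s}^2\lesssim\|q\|_{H^s}^2. \tag{2.3}$$
Indeed, this is dual to $\|\sum1_{I_j}f_j\|_{H^{-s}}^2\lesssim\sum\|f_j\|^2_{H^{-s}}$. The latter follows from the multiplier bound and the Gagliardo formula for the norm, because functions $g_j$ supported on disjoint sets satisfy $|\sum_j (g_j(x)-g_j(x'))|^2\le2\sum_j|g_j(x)-g_j(x')|^2$.

Fix $\delta$ with $C_0\delta^2=\frac18$. The norm $\|1_Iq\|_{H^s}$ is continuous in the endpoints of $I$. By (2.3), we can therefore cut $\mathbb R$, from left to right, into $n_0\le1+CR^2/\delta^2$ intervals such that $q_j=1_{I_j}q$ has norm at most $\delta$.

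Expand $T^\ell$ into products $T_{q_{j_1},q_{j_2}}\cdots T_{q_{j_{2\ell-1}},q_{j_{2\ell}}}$. Both integrations in $T_{f,g}$ run from $-\infty$ to $x$, so a product vanishes unless $j_1\ge\dots\ge j_{2\ell}$. There are at most $2^{2\ell+n_0}$ such sequences. Hence $\|T^\ell\|\le2^{n_0-\ell}$, and the Neumann series converges uniformly.

If $s>0$, then (2.1) shows that $T$ maps $Y^\rho$ to $Y^{\min(\rho,s)+1}$ for $\rho\ge1$. So some power $T^k$ maps $Y^1$ to $Y^{s+1}$. The bound follows from the case $s=0$ and
$$(1+T)^{-1}=\sum_{j<k}(-T)^j+(-T)^k(1+T)^{-1}.$$

This proves existence, uniqueness, boundedness and holomorphy. The resolvent identity gives the Lipschitz bound. The limits exist uniformly because $M_{21}(\cdot,z)$, $z\in K$, ranges over a compact subset of $H^1$. The second block column is treated in the same way, integrating from $+\infty$. ∎

**The Lax pair.** Put $U=zJ+Q$. For (mKdV) let $\omega=-z^3$ and
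$$W=-z^3J-z^2Q+z\sigma(Q^2-Q_x)+2Q^3-Q_{xx}+[Q_x,Q].$$
For (NLS) let $\omega=-iz^2$ and $W=-i\big(z^2J+zQ+\sigma(Q_x-Q^2)\big)$. In each case the equation is equivalent to
$$U_t-W_x+[U,W]=0, \tag{2.4}$$
and $U,W$ are skew-Hermitian for $z\in i\mathbb R$. We will use the following characterization.

**(W)** $W$ is the only matrix polynomial in $z$ with leading term $\omega J$ such that $W^2=\omega^2/4+O(z^{\deg\omega-1})$ and $W_x-[U,W]$ is independent of $z$.

To see this, write $W=\omega\sum_{j=0}^{\deg\omega}X_jz^{-j}$ with $X_0=J$. The two conditions say that, for $1\le j\le\deg\omega$,
$$\sigma X_j^{\rm d}=-\sum_{0<i<j}X_iX_{j-i},\qquad \sigma X_j^{\rm o}=\partial_xX_{j-1}-[Q,X_{j-1}]. \tag{2.5}$$
This recursion determines the $X_j$ and gives the formulas above.

**Lemma 2.2.** If $q$ is a solution, then $\Psi=Me^{(zx+\omega t)J}$ satisfies $\Psi_x=U\Psi$ and $\Psi_t=W\Psi$. The limits $M(\pm\infty,z)$ and the function $a(z)$ are independent of $t$.

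*Proof.* By the proof of Lemma 2.1, $M$ is smooth in $t$ with values in every $\mathcal A^s$. By (2.4), $Z=M_t-WM+\omega MJ$ is a bounded solution of the differential equation in (1.2). As $x\to-\infty$ we have $W\to\omega J$ and
$$\partial_tM_{11}=-\int_{-\infty}^x\partial_t(q^*M_{21})\to0 .$$
So $Z_{11}(-\infty)=0$, and likewise $Z_{22}(+\infty)=0$. Uniqueness gives $Z=0$, which is the equation for $\Psi_t$. It follows that $M_t\to0$ as $x\to\pm\infty$, locally uniformly in $t$. ∎

## 3. A priori bounds

**Proposition 3.1.** Let $s>-\frac12$. Every solution with $\|q(0)\|_{H^s}\le R$ satisfies
$$\sup_t\|q(t)\|_{H^s}\le C(s,R)\|q(0)\|_{H^s}.$$

The proof adapts the scalar arguments of [KT1, KVZ].

*Proof.* Let $\tau=\min(s,0)$ and $q_\kappa=\kappa^{-1}q(\cdot/\kappa)$. For $\kappa\ge1$,
$$\|q_\kappa\|_{H^s}\le\kappa^{-1/2-\tau}\|q\|_{H^s}.$$
This scaling preserves both equations after rescaling time, so it suffices to treat small $R$. By a continuity argument, it then suffices to find a conserved quantity comparable to $\|q\|_{H^s}^2$ on a small ball of $H^s$.

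For $\kappa\ge1$ let $\mathcal R=(\kappa+\partial)^{-1}$. The Riccati equation $w=\mathcal R(q+wq^*w)$ is solved by
$$w=\sum_{\ell\ge1}w_\ell,\qquad w_1=\mathcal Rq,\qquad w_\ell=\sum_{i+j=\ell}\mathcal R(w_iq^*w_j).$$
By the Catalan recursion, $w_\ell$ is a sum of at most $4^\ell$ terms. Each contains $2\ell-1$ factors $q$ or $q^*$ and $2\ell-1$ operators $\mathcal R$. For $\kappa=1$, the product estimate gives $\|w_\ell\|_{H^{\tau+1}}\le(C\|q\|_{H^\tau})^{2\ell-1}$. The case of general $\kappa$ reduces to this one for $q_\kappa$. So the series converges in $L^2\cap L^\infty$, and $\|w\|_\infty$ is small.

If $X'=-q^*wX$ and $X(-\infty)=I$, then $(X,wX)$ is the first block column of $M(\cdot,\kappa)$, by uniqueness. Hence
$$A(\kappa):=\operatorname{Re}\int\operatorname{tr}(q^*w)\,dx=-\log|a(\kappa)|$$
is conserved. With the unitary Fourier transform, its quadratic part is
$$A_2(\kappa)=\int\frac{\kappa}{\kappa^2+\xi^2}|\hat q|^2d\xi .$$

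*Case $s<0$.* We have $|A-A_2|\lesssim\|q_\kappa\|_{H^s}^4\le\kappa^{-2-4s}\|q\|_{H^s}^4$. Also
$$\int_1^\infty\frac{\kappa^{2s+1}}{\kappa^2+\xi^2}\,d\kappa\simeq\langle\xi\rangle^{2s},\qquad \int_1^\infty\kappa^{-2-2s}d\kappa<\infty .$$
So $\int_1^\infty\kappa^{2s}A(\kappa)\,d\kappa$ is the required quantity.

*Case $s\ge0$.* Let $k=\lfloor s\rfloor$. We claim that
$$A-A_2=\sum_{j=3}^{2k+2}h_j\kappa^{-j}+O\big(\kappa^{-k-s-2}\|q\|_{H^s}^4\big),\qquad |h_j|\lesssim\|q\|_{H^s}^4, \tag{3.1}$$
with $h_j$ independent of $\kappa$.

If $k=0$, the Riccati equation and Cauchy–Schwarz in frequency give
$$\|w\|_\infty\le2\|\mathcal Rq\|_\infty\lesssim\kappa^{-(1+s)/2}\|q\|_{H^{s/2}}.$$
Since $|A-A_2|\le\kappa^{-1}\|q\|_2^2\|w\|_\infty^2$, this proves (3.1).

Let $k\ge1$ and $\ell\ge2$. In Fourier variables, each term of $\int\operatorname{tr}(q^*w_\ell)$ is an integral over $\xi_1+\dots+\xi_{2\ell}=0$ with multiplier
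$$\mathfrak m(\kappa)=\prod_{j=1}^{2\ell-1}(\kappa+i\lambda_j)^{-1},$$
where each $\lambda_j$ is a sum of some of the $\xi_i$. Put $\Lambda=1+\sum|\xi_i|$. The function $\mathfrak m$ is holomorphic for complex $|\kappa|>\Lambda$, and $|\mathfrak m|\le\Lambda^{-3}$ on $|\kappa|=2\Lambda$. Thus $\mathfrak m=\sum_{j\ge3}\mathfrak m_j\kappa^{-j}$ with $|\mathfrak m_j|\le2^j\Lambda^{j-3}$. Consequently
$$\Big|\mathfrak m-\sum_{j=3}^{2k+2}\mathfrak m_j\kappa^{-j}\Big|\le C_k\Lambda^{2k}\kappa^{-2k-3}\qquad(\kappa\ge1).$$
For $\kappa\ge4\Lambda$ this follows by summing the tail. For $\kappa\le4\Lambda$ it follows term by term, using $|\mathfrak m|\le\kappa^{-3}$.

On the hyperplane, the largest $|\xi_i|$ is at most $2\ell$ times the second largest. Hence $\Lambda^{2k}\lesssim\ell^{3k}\sum_{i\ne j}\langle\xi_i\rangle^k\langle\xi_j\rangle^k$. By Young's inequality, an integral whose multiplier is bounded by $\Lambda^{2k}$ is at most
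$$C^\ell\|q\|_{H^k}^2\|\hat q\|_{L^1}^{2\ell-2}\le(C'\|q\|_{H^k})^{2\ell}.$$
Summing over all terms and all $\ell\ge2$ proves (3.1).

Expanding $A_2$, we obtain
$$A(\kappa)=P(1/\kappa)+\frac{(-1)^{k+1}}{\kappa^{2k+1}}\int\frac{\xi^{2k+2}|\hat q|^2}{\kappa^2+\xi^2}d\xi+O\big(\kappa^{-k-s-2}\|q\|_{H^s}^4\big).$$
Here $P$ is a polynomial of degree at most $2k+2$, and the middle term is $O(\kappa^{-2k-3})$ because $q\in H^\infty$. The coefficient of $\kappa^{-1}$ in $P(1/\kappa)$ is $\|q\|_2^2$. That of $\kappa^{-2k-1}$ is $(-1)^k\|\partial^kq\|_2^2+O(\|q\|_{H^s}^4)$. Both are conserved, by uniqueness of asymptotic expansions. This settles $s=k$.

If $k<s<k+1$, all of $P$ is conserved for the same reason. We use
$$\|q\|_2^2+(-1)^{k+1}\int_1^\infty\kappa^{2s}\big(A(\kappa)-P(1/\kappa)\big)d\kappa .$$
Its quadratic part has symbol comparable to $1+\xi^{2k+2}\langle\xi\rangle^{2(s-k)-2}\simeq\langle\xi\rangle^{2s}$. The remainder is $O(\|q\|_{H^s}^4)$, since $\int_1^\infty\kappa^{s-k-2}d\kappa<\infty$. ∎

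## 4. Inner factors

Fix an open disc $\Omega$ centred on the real axis with $\overline\Omega\subset\mathbb C_+$, and let $\Gamma=\partial\Omega$. Every compact subset of $\mathbb C_+$ lies in such a disc. A *unit* is a matrix function that is holomorphic and invertible on $\overline\Omega$.

Let $G$ be holomorphic on $\overline\Omega$ and invertible on $\Gamma$. Let $z_1,\dots,z_N$ be the zeros of $\det G$ in $\Omega$, with multiplicity, and put
$$p(z)=\prod_j(z-z_j),\qquad b(z)=\prod_j\frac{z-z_j}{z+\bar z_j}.$$
The next lemma is the classical Blaschke–Potapov factorization.

**Lemma 4.1.** There are unique inner functions $B=\mathsf B(G)$ and $L=\mathsf L(G)$ with determinant $b$ such that $GB^{-1}$ and $L^{-1}G$ are units. Each is a product of $N$ *elementary factors*
$$I-\frac{2\operatorname{Re}z_j}{z+\bar z_j}P_j,$$
where the $P_j$ are orthogonal projections of rank one.

*Proof.* Let $P_1$ project onto a line in $\ker G(z_1)$. Multiplying $G$ on the right by the inverse of the corresponding elementary factor gives a holomorphic function whose determinant has one zero fewer. Induction gives $B$.

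If $\tilde B$ is another such factor, then $\tilde BB^{-1}$ is holomorphic and invertible on $\overline{\mathbb C_+}$, and by reflection on all of $\mathbb C$. It equals $I$ at infinity, hence everywhere. Finally, $\mathsf L(G)=\mathsf B(G^T)^T$. ∎

Write $B=I+B_1/z+O(z^{-2})$ and $L=I+L_1/z+O(z^{-2})$ at infinity.

Now let $\mathcal A$ be $\mathcal A^s$, $\mathcal A_{>y}$ or $\mathbb C^{d\times d}$. For holomorphic $G:\overline\Omega\to\mathcal A$ put $\|G\|_\Omega=\max_{z\in\overline\Omega}\|G(z)\|_{\mathcal A}$. Let $\mathcal G(N,R)$ be the set of such $G$ for which:

- $\|G\|_\Omega\le R$;
- $\det G$ is independent of $x$, and $|\det G|\ge1/R$ on $\Gamma$;
- $\det G$ has $N$ zeros in $\Omega$, all at distance at least $1/R$ from $\Gamma$.

We apply $\mathsf B$ and $\mathsf L$ pointwise in $x$.

**Lemma 4.2.** On $\mathcal G(N,R)$, the maps $G\mapsto B$ and $G\mapsto L$ are bounded and Lipschitz for $\|\cdot\|_\Omega$. So are $G\mapsto p$ and $G\mapsto B_1,L_1\in\mathcal A$. The constants do not depend on $y$. If $G$ depends smoothly on a parameter and $p$ is fixed, the factors and their coefficients depend smoothly on it.

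*Proof.* In this proof, *regular* means bounded and Lipschitz on $\mathcal G(N,R)$. By transposition it suffices to treat $p$ and $B$.

*Step 1: the polynomial.* If $G$ and $\tilde G$ are close, the argument principle and an integration by parts give
$$\sum_j z_j^k-\sum_j\tilde z_j^k=-\frac{k}{2\pi i}\oint_\Gamma z^{k-1}\log\frac{\det G}{\det\tilde G}\,dz .$$
By Newton's identities, $p$ is regular.

*Step 2: a finite-dimensional operator.* Let $\mathcal K$ be the space of functions $f_0/p$, where $f_0$ is a $\mathbb C^d$-valued polynomial of degree less than $N$. Give it the inner product of $L^2(i\mathbb R)$, and use the coefficients of $f_0$ to identify it with $(\mathbb C^d)^N$. Since $|p|\simeq\langle z\rangle^N$ on $i\mathbb R$, the Gram matrix is regular and uniformly positive. Its $d\times d$ blocks are scalar.

For $F$ meromorphic on $\overline\Omega$ without poles on $\Gamma$, the sum of its principal parts is
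$$\Pi F(z)=\frac1{2\pi i}\oint_\Gamma\frac{F(z')}{z-z'}dz'\qquad(z\notin\overline\Omega).$$
If $pF$ is holomorphic on $\overline\Omega$, then
$$\Pi F(z)=\frac1{2\pi i\,p(z)}\oint_\Gamma\frac{p(z)-p(z')}{z-z'}F(z')\,dz'\in\mathcal K .$$
For each $x$ define $\Theta:\mathcal K\to\mathcal K$ by $\Theta f=\Pi(Gf)$. The last formula shows that $\Theta$ is a regular $N\times N$ matrix with entries in $\mathcal A$. The same then holds for its adjoint $\Theta^*$. Let
$$V=\ker\Theta=\{f\in\mathcal K: Gf\text{ is holomorphic in }\Omega\}.$$

*Step 3: a uniform spectral gap.* For $f\in\mathcal K$, the function $h=Gf-\Theta f$ is holomorphic on $\overline\Omega$, and
$$f=\Pi(G^{-1}\Theta f)+\Pi(G^{-1}h).$$
The last term lies in $\mathcal K$, because $pG^{-1}$ is holomorphic. It lies in $V$, because it differs from $G^{-1}h$ by a holomorphic function. Since $G^{-1}$ is uniformly bounded on $\Gamma$,
$$\operatorname{dist}(f,V)\le C\max_\Gamma|\Theta f|\le C_1\|\Theta f\|_{\mathcal K}.$$
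So for every $x$ the spectrum of $\Theta^*\Theta$ lies in $\{0\}\cup[C_1^{-2},\infty)$. The orthogonal projection onto $V$ is
$$P_V=\frac1{2\pi i}\oint_{|\lambda|=1/(2C_1^2)}(\lambda-\Theta^*\Theta)^{-1}d\lambda .$$
By (Inv) and the resolvent identity, $P_V$ is a regular matrix with entries in $\mathcal A$.

*Step 4: recovering $B$.* We claim that for $e\in\mathbb C^d$,
$$(B^{-1}-I)e=P_V\big[(b^{-1}-1)e\big]. \tag{4.1}$$
By the product form of $B$, the left side lies in $\mathcal K$. It lies in $V$ because $GB^{-1}$ is holomorphic. The inner product of any $f\in V$ with $(B^{-1}-b^{-1})e$ is
$$\int_{i\mathbb R}e^*(B-b)f\,|dz| .$$
Both $Bf=(GB^{-1})^{-1}Gf$ and $bf$ are rational without poles in $\overline{\mathbb C_+}$, and the integrand is $O(z^{-2})$. So the integral vanishes, which proves (4.1).

Thus $B^{-1}=I+F/p$, where $F$ is a polynomial of degree less than $N$ with regular coefficients in $\mathcal A$. The identity $B(z)=(B(-\bar z)^{-1})^*$ shows that $B$ and $B_1$ are regular. The same formulas give smooth dependence on parameters. ∎

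## 5. Proof of Theorem 1

**Proposition 5.1.** Let $q$ be a solution such that $a$ has no zeros on $\Gamma$ and $N$ zeros in $\Omega$. Let $\Delta(z)$ be a block-diagonal unit, independent of $t$ and $x$. Put
$$L=\mathsf L(M),\qquad B=\mathsf B(M\Delta^{-1}),\qquad r=q-(L_1)_{21},\qquad q^\Delta=(B_1)_{21}.$$
Then $r$ and $q^\Delta$ solve the same equation as $q$, and
$$M[q]=L\,M[r],\qquad M[q^\Delta]=B .$$
In particular, $q^\Delta$ is an $N$-soliton solution.

*Proof.* By Lemmas 2.1 and 4.2, $r$ and $q^\Delta$ belong to $C^\infty(\mathbb R;H^\infty)$. Let $\Psi$ be as in Lemma 2.2. Let $\tilde\Psi$ be either $L^{-1}\Psi$ or $Be^{(zx+\omega t)J}$, and put
$$\tilde U=\tilde\Psi_x\tilde\Psi^{-1},\qquad \tilde W=\tilde\Psi_t\tilde\Psi^{-1}.$$
This pair satisfies (2.4). In the two cases it equals, respectively,
$$\big(L^{-1}UL-L^{-1}L_x,\ L^{-1}WL-L^{-1}L_t\big),\qquad \big(zBJB^{-1}+B_xB^{-1},\ \omega BJB^{-1}+B_tB^{-1}\big). \tag{5.1}$$
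So $\tilde U$ and $\tilde W$ are rational in $z$ and skew-Hermitian on $i\mathbb R$. Their only possible finite poles are the points $z_j$ and $-\bar z_j$.

They have no poles in $\Omega$. In the first case this is because $\tilde\Psi$ is a unit. In the second case $\Delta$ commutes with $J$, so $\tilde\Psi=H\Psi\Delta^{-1}$ with $H$ a unit. Hence $\tilde U=HUH^{-1}+H_xH^{-1}$, and similarly for $\tilde W$. These units are smooth in $(t,x)$ by Cauchy's formula on $\Gamma$.

By reflection there are no poles at $-\bar z_j$ either, so $\tilde U$ and $\tilde W$ are polynomials. Expanding (5.1) at infinity gives $\tilde U=zJ+\tilde Q$, where
$$\tilde Q=Q+[J,L_1]\qquad\text{or}\qquad\tilde Q=-[J,B_1].$$
This matrix is off-diagonal and skew-Hermitian, and its lower left block is $r$ or $q^\Delta$. By (5.1), $\tilde W$ has leading term $\omega J$, and $\tilde W^2=\omega^2/4+O(z^{\deg\omega-1})$. Moreover $\tilde W_x-[\tilde U,\tilde W]=\tilde Q_t$ is independent of $z$. By (W), $(\tilde U,\tilde W)$ is the Lax pair of $\tilde Q$. So $r$ and $q^\Delta$ are solutions.

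Finally, apply Lemma 4.2 with $\mathcal A=\mathbb C^{d\times d}$. It shows that $L$ and $B$ converge, as $x\to\pm\infty$, to the inner factors of the limits of $M$ and $M\Delta^{-1}$. A block-diagonal function factors block by block, and the inner factor of a unit is $I$. So the limits of $L$ and $B$ have the form (2.2). For $z\in\Gamma$, the functions $L^{-1}M$ and $B$ are therefore bounded solutions of (1.2) for $r$ and $q^\Delta$. Uniqueness and analytic continuation finish the proof. ∎

**The Sasa–Satsuma reduction.** Let $\Sigma$ be the $3\times3$ matrix that exchanges the last two coordinates. Then $q=(u,\bar u)^T$ exactly when $\Sigma\bar Q\Sigma=Q$. In that case $M$ is fixed by the involution
$$F(z)\mapsto\Sigma\overline{F(\bar z)}\Sigma . \tag{5.2}$$
This involution preserves products, units and inner functions. If it also fixes $\Delta$, then it fixes $L$ and $B$ by uniqueness. Hence $r$ and $q^\Delta$ also have the form $(u,\bar u)^T$.

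**Lemma 5.2.** An $N$-soliton $q$, with Jost matrix $B$, satisfies $q=(B_1)_{21}$ and
$$\|q\|_{L^2}^2=2\sum_j\operatorname{Re}z_j. \tag{5.3}$$
The $N$-solitons with eigenvalues in a compact set $K\subset\mathbb C_+$ form a bounded subset of every $H^k$.

*Proof.* Expanding (1.2) at $z=\infty$ gives $q=(B_1)_{21}$ and $\partial_x(B_1)_{11}=-q^*q$. We have $B_{11}(-\infty)=I$ and $\det B_{11}(+\infty)=b$. Integrating the trace therefore gives (5.3).

Choose $\Omega\supset K$. Since $B=\mathsf B(M[q])$, Lemmas 2.1 and 4.2 give
$$\|q\|_{H^{k+1}}\le\|B_1\|_{\mathcal A^k}\le C(k,N,K,\|q\|_{H^k}).$$
Induct on $k$, starting from (5.3). ∎

**Proof of Theorem 1.** Choose $\Omega\supset K$, and work in $\mathcal A=\mathcal A^s$. Write $M_\circ=M[q_\circ]$ and $M(t)=M[q(t)]$. By Lemma 5.2 and Proposition 3.1, $q_\circ$ and $q(t)$ are bounded in $H^s$, uniformly in $q_\circ$ and $t$.

Lemma 2.1 gives $\|M(0)-M_\circ\|_\Omega\lesssim\varepsilon$. The Blaschke product $\det M_\circ$ is uniformly bounded below in modulus near $\Gamma$. For small $\varepsilon_0$ the same is true of $a$, and Rouché's theorem shows that $a$ has exactly $N$ zeros in $\Omega$. Since $a$ is conserved, $M_\circ$ and all the $M(t)$ lie in one set $\mathcal G(N,R)$. Lemma 4.2 gives the assertion about the eigenvalue polynomials.

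Apply Proposition 5.1 with $\Delta=I$, and put $q^\sharp=q^\Delta$. We have $\mathsf L(M_\circ)=M_\circ$, so by Lemma 5.2 the function $r$ associated with $q_\circ$ is zero. Lemma 4.2 therefore gives $\|r(0)\|_{H^s}\lesssim\varepsilon$. Since $r$ is a solution, Proposition 3.1 gives
$$\sup_t\|r(t)\|_{H^s}\lesssim\varepsilon. \tag{5.4}$$

As $M[0]=I$, Lemma 2.1 gives $\|M[r(t)]-I\|_\Omega\lesssim\varepsilon$. Hence
$$\|M(t)-L(t)\|_\Omega=\|L(t)(M[r(t)]-I)\|_\Omega\lesssim\varepsilon .$$
After enlarging $R$, we have $L(t)\in\mathcal G(N,R)$. Now $\mathsf B(M(t))=B(t)$, while $\mathsf B(L(t))=L(t)$ because $L(t)$ is inner. Lemma 4.2 yields $\|B_1(t)-L_1(t)\|_{\mathcal A^s}\lesssim\varepsilon$.

By the definitions in Proposition 5.1,
$$q-q^\Delta=r+(L_1-B_1)_{21}. \tag{5.5}$$
Together with (5.4), this proves the theorem. ∎

## 6. Proof of Theorem 2

We first recall the classical soliton formula [ZS] in our normalization.

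**Lemma 6.1.** Let $m=1$ and let $z_1,\dots,z_N\in\mathbb C_+$ be distinct. The $N$-soliton solutions with these eigenvalues are parametrized by vectors $c_j\in\mathbb C^n\setminus\{0\}$. Put $\psi_j=(1,e^{-z_jx-\omega(z_j)t}c_j)^T$ and $S_{kl}=\psi_k^*\psi_l/(\bar z_k+z_l)$. Then the Jost matrix is
$$B=I-\sum_{j,k}\frac{\psi_j(S^{-1})_{jk}\psi_k^*}{z+\bar z_k}, \tag{6.1}$$
with $\ker B(z_j)=\mathbb C\psi_j$ and $q=(B_1)_{21}$.

*Proof.* For any nonzero vectors $\psi_j$, the matrix $S$ is positive definite, being the Gram matrix of the functions $\psi_je^{-z_jy}$ in $L^2(0,\infty)$. Multiplying successively on the left by elementary factors produces an inner $B$ of degree $N$ with $B(z_j)\psi_j=0$.

For any such $B$, the residue of $B^{-1}$ at $z_k$ has range $\mathbb C\psi_k$. By reflection, $B=I+\sum_k\phi_k\psi_k^*/(z+\bar z_k)$ for some vectors $\phi_k$. The conditions $B(z_l)\psi_l=0$ then give (6.1).

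For an $N$-soliton solution, $\ker\Psi(t,x,z_j)$ is a line independent of $(t,x)$, by Lemma 2.2. By (2.2), the first column of $\Psi$ is nonzero and the remaining columns are independent. So this line is spanned by a vector $(1,c_j)^T$ with $c_j\ne0$, and $\ker M(z_j)=\mathbb C\psi_j$.

Conversely, given the $c_j$, put $\tilde\Psi=Be^{(zx+\omega t)J}$. At $z_j$, this matrix and its $(t,x)$ derivatives annihilate $(1,c_j)^T$. So $\tilde\Psi_x\tilde\Psi^{-1}$ and $\tilde\Psi_t\tilde\Psi^{-1}$ have no pole there. As in Proposition 5.1, they form the Lax pair of $q=(B_1)_{21}$.

Formula (6.1) depends smoothly on the lines $\mathbb C\psi_j$. These converge exponentially to $\mathbb C(1,0)^T$ as $x\to+\infty$, and to $\mathbb C(0,c_j)^T$ as $x\to-\infty$. Thus $q$ and its derivatives decay exponentially, and $B$ satisfies (2.2). ∎

For (SS) with eigenvalues $\zeta,\bar\zeta$, the symmetry (5.2) means that $c_1=(\mu,\nu)$ and $c_2=(\bar\nu,\bar\mu)$. Since $\zeta^3=\zeta v+i\varpi$, in the notation of (1.1) we have
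$$\psi_1=(1,f,g)^T,\qquad\psi_2=(1,\bar g,\bar f)^T,\qquad S=\frac1{2\beta}\begin{pmatrix}D&\bar E\\E&D\end{pmatrix}.$$
So (6.1) gives exactly (1.1). If $\nu=0$, then $1-\bar E=\bar\eta$ and $1-|E|^2=|\eta|^2$. Therefore
$$u_{\zeta,\mu,0}=-2\beta f\,\frac{\bar\eta+|f|^2}{|\eta|^2+2|f|^2+|f|^4},$$
which equals $e^{i\varpi t}\Phi(x-vt)$ when $\mu=-\eta$.

**Proof of Theorem 2(a).** Apply Theorem 1 with $q_\circ=(\Phi,\bar\Phi)^T$. Since $\zeta\ne\bar\zeta$, the solution $q^\sharp$ has simple eigenvalues $\zeta',\bar\zeta'$ with $|\zeta'-\zeta|\lesssim\varepsilon$. Its first component is therefore some $u_{\zeta',\mu',\nu'}$.

At $t=x=0$, the vector $(1,\mu',\nu')^T$ spans $\ker B(\zeta')=\ker M(\zeta')$. Moreover $M(\zeta')=M_\circ(\zeta)+O(\varepsilon)$, and $M_\circ(\zeta)$ has rank two with kernel spanned by $(1,-\eta,0)^T$. Hence
$$|\mu'+\eta|+|\nu'|\lesssim\varepsilon .$$

Let $v',\varpi'$ be the speed and frequency associated with $\zeta'$. Replacing $(f,g)$ by $(e^{i\theta}f,e^{-i\theta}g)$ multiplies (1.1) by $e^{i\theta}$. Thus
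$$u_{\zeta',\mu',\nu'}(t,x)=e^{i\varpi't}\,u_{\zeta',\,\mu',\,e^{2i\varpi't}\nu'}(0,x-v't).$$
For every $t$, the parameters on the right are within $O(\varepsilon)$ of $(\zeta,-\eta,0)$. Since $|E|\le\frac{\beta}{|\zeta|}D$ and $\beta<|\zeta|$, formula (1.1) at $t=0$ depends smoothly on the parameters, with values in every $H^k$. So the right side is within $O(\varepsilon)$ of $e^{i\varpi't}\Phi(\cdot-v't)$ in $H^s$, uniformly in $t$. ∎

**Proof of Theorem 2(b).** We create a zero Fourier mode and rescale, as in [CCT, HKV].

Choose a nonzero $\phi\ge0$ with $\hat\phi\in C_c^\infty(-\frac14,\frac14)$. Let $w$ solve (SS) with $w(0)=h\,\phi(x)(e^{ix}+e^{2ix})$, where $h>0$. The nonlinearity belongs to $C_tL^1_x$. By Duhamel's formula, $\hat w(t,\xi)$ is continuous in $\xi$, and
$$\hat w(t,0)=-\frac3{\sqrt{2\pi}}\int_0^t\!\!\int|w|^2w_x\,dx\,dt' .$$
At $t'=0$ the inner integral is $ih^3\int\phi^3\ne0$. So $\hat w(t_0,0)\ne0$ for some $t_0>0$.

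Put $w_\lambda(t,x)=\lambda w(\lambda^3t,\lambda x)$ and $\mathcal C=\{f:\|f\|_{L^2}\le R\}$. For $\lambda\ge1$ we have $\|w_\lambda(0)\|_{H^s}\lesssim h\lambda^{s+1/2}$. For any $X\ge1$, Fatou's lemma gives
$$\liminf_{\lambda\to\infty}\operatorname{dist}_{H^s}\big(w_\lambda(t_0/\lambda^3),\mathcal C\big)\ge|\hat w(t_0,0)|\,\|\langle\xi\rangle^s\|_{L^2(|\xi|>X)}-RX^s .$$
If $s<-\frac12$, the right side is positive for large $X$, and we take $h=1$ and $\lambda\to\infty$. If $s=-\frac12$, it is infinite, and we let $h\to0$ with $\lambda$ large depending on $h$. In both cases we obtain solutions $w^{(j)}$ and times $t_j\to0$ with
$$\|w^{(j)}(0)\|_{H^s}\to0,\qquad \operatorname{dist}_{H^s}(w^{(j)}(t_j),\mathcal C)\ge2\delta>0 .$$

Fix $j$, and consider the solutions with data $w^{(j)}(0)+\Phi(\cdot+y)$. By Proposition 3.1 they are bounded in every $H^k$, uniformly in $t$ and $y$. Along a sequence $y\to\infty$ they converge locally smoothly to a solution with data $w^{(j)}(0)$, which is $w^{(j)}$ by uniqueness. In particular they converge weakly in $H^s$ at time $t_j$.

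The distance to the convex set $\mathcal C$ is weakly lower semicontinuous. So for some large $y$, the solution has distance at least $\delta$ from $\mathcal C$ at time $t_j$. Translating it back by $y$ gives $u_j$. ∎

**Remark 6.2 (on the proof in [AFM]).** For any member of (1.1), the coefficients $X_j$ of $MJM^{-1}$ at infinity satisfy (2.5). The function $(z^2-\zeta^2)(z^2-\bar\zeta^2)MJM^{-1}$ is a polynomial, so
$$X_5-2(\beta^2-\alpha^2)X_3+(\alpha^2+\beta^2)^2X_1=0 .$$
The off-diagonal part of this identity is the fourth-order equation of [AFM, Theorem 2.1].

Differentiating in $(\mu,\nu)\in\mathbb C^2$ gives four real-linearly independent elements of the kernel of the linearized operator at $\Phi$. Independence follows from $u_{\zeta,\mu,\nu}\sim-2\beta(f/\eta+\bar g/\bar\eta)$ as $x\to+\infty$. The nondegeneracy lemma of [AFM, §6] asserts that this kernel is two-dimensional, so it misses the $\nu$ directions. Theorem 2(a) with $s=2$ shows that the stability statement of [AFM] is nevertheless true. This remark is not used in our proofs.

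## 7. Proof of Theorem 3

**Proof of (a).** Take $r$ and $L$ from the proof of Theorem 1, with $s=0$. Put
$$\Delta(z)=M[r](+\infty,z).$$
This matrix is block-diagonal, independent of $t$, and equal to $I+O(\varepsilon)$ on $\overline\Omega$. So it is a unit. In the Sasa–Satsuma case it is fixed by (5.2). Let $q^+=q^\Delta$. We have
$$M[q]\Delta^{-1}-L=L\,(M[r]-\Delta)\,\Delta^{-1}. \tag{7.1}$$
In $\mathcal A^0$ this is $O(\varepsilon)$, so Lemma 4.2 and (5.5) give $\sup_t\|q-q^+\|_{L^2}\lesssim\varepsilon$.

Next we estimate (7.1) in $\mathcal A_{>y}$ for $y>0$. For $M=M[r]$,
$$M_{21}=\int_{-\infty}^xe^{-z(x-x')}rM_{11}\,dx',\qquad M_{12}=\int_x^\infty e^{z(x-x')}r^*M_{22}\,dx',$$
$$M_{11}-\Delta_{11}=\int_x^\infty r^*M_{21}\,dx',\qquad M_{22}-\Delta_{22}=-\int_x^\infty rM_{12}\,dx' .$$
Split the first integral at $y/2$, and use the inequalities of Young and Cauchy–Schwarz. For some $\delta=\delta(\Omega)>0$ we get
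$$\max_{z\in\overline\Omega}\|M[r]-\Delta\|_{\mathcal A_{>y}}\lesssim\|r\|_{L^2(x>y/2)}+e^{-\delta y}.$$
Lemma 4.2 in $\mathcal A_{>ct}$, together with (5.5), now gives
$$\|q(t)-q^+(t)\|_{L^2(x>ct)}\lesssim\|r(t)\|_{L^2(x>ct/2)}+e^{-\delta ct}. \tag{7.2}$$

It remains to show that the small solution $r$ leaves this region. We use the monotonicity argument of [MM, MV]. Equation (mKdV) implies
$$\partial_t|r|^2=-\partial_x^3|r|^2+3\partial_x\big(|r_x|^2-|r^*r|^2\big).$$
Let $\varphi(x)=\frac12(1+\tanh\lambda x)$ with $\lambda=\sqrt{c/32}$. Then $|\varphi''|\le2\lambda\varphi'$ and $|\varphi'''|\le\frac c8\varphi'$. Evaluating $\varphi$ at $x-ct/4-x_0$, we obtain
$$\frac d{dt}\int|r|^2\varphi\le\int\Big(-3|r_x|^2-\frac c8|r|^2+3|r|^4\Big)\varphi' .$$
Moreover,
$$\int|r|^4\varphi'\le\|r\|_2^2\,\sup_x\big(|r|^2\varphi'\big)\le C(c)\,\varepsilon^2\int\big(|r_x|^2+|r|^2\big)\varphi' .$$
For small $\varepsilon_0$, the quantity $\int|r|^2\varphi$ is therefore nonincreasing, for every $x_0$. Given $t>0$, take $x_0=ct/4$. Then
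$$\|r(t)\|_{L^2(x>ct/2)}^2\le2\int|r(0,x)|^2\varphi(x-ct/4)\,dx. \tag{7.3}$$
The right side tends to zero by dominated convergence. With (7.2), this proves (a). ∎

**Proof of (b).** Suppose $v=\beta^2-3\alpha^2>0$. Apply (a) with $c=v/2$. The eigenvalues of $q^+$ are close to $\zeta,\bar\zeta$. So its first component has the form (1.1), with speed $v^+>c$. This gives asymptotic stability.

Suppose $v\le0$. We add a small breather with the same speed. For small $\beta'>0$ put
$$\alpha'=\sqrt{(\beta'^2-v)/3}>0,\qquad \zeta'=\beta'-i\alpha' .$$
Let $q=(u,\bar u)^T$ be the 4-soliton solution of Lemma 6.1 with eigenvalues $\zeta,\bar\zeta,\zeta',\bar\zeta'$ and vectors $(-\eta,0),(0,-\bar\eta),(1,0),(0,1)$.

At $t=0$, its Jost matrix is that of $q_\circ=(\Phi,\bar\Phi)^T$ multiplied on the left by two elementary factors with zeros $\zeta',\bar\zeta'$. Hence $\|q(0)-q_\circ\|_\infty\le4\beta'$. By (5.3),
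$$\|q(0)-q_\circ\|_2^2=4\beta'-2\operatorname{Re}\langle q_\circ,q(0)-q_\circ\rangle\le4\beta'+8\beta'\|q_\circ\|_{L^1}.$$
So $u(0)\to\Phi$ in $L^2$ as $\beta'\to0$.

Both pairs of eigenvalues have speed $v$. By (6.1), $u(t,\cdot+vt)$ is a continuous $L^2$-valued function of $(e^{i\varpi t},e^{i\varpi't})$, and so is almost periodic in $t$. Suppose that $(u-u^+)(t,\cdot+v^+t)\to0$ in $L^2_{\rm loc}$ for some $u^+$ of the form (1.1).

If $v^+\ne v$, then $u(t,\cdot+v^+t)\to0$ in $L^2_{\rm loc}$. But $u^+(t,\cdot+v^+t)$ is periodic and nonzero, which is a contradiction.

If $v^+=v$, the difference is almost periodic and tends to zero locally, so it vanishes identically. This is impossible, since $u$ has four eigenvalues and $u^+$ has two. ∎

**Remark 7.1 (rough data).** Theorems 1, 2(a) and 3 extend to data in $H^{s'}$, where $s'=\max(s,\frac14)$ for (mKdV) and (SS), and $s'=\max(s,0)$ for (NLS).

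Approximate the data in $H^{s'}$ by $H^\infty$ data. By the local theory and Proposition 3.1, the solutions converge in $H^{s'}$, locally uniformly in time. By Lemmas 2.1 and 4.2, the functions $r(0)$, $q^\sharp(0)$ and $q^+(0)$ converge in $H^s$. By Lemma 5.2, the last two converge in every $H^k$. Their limits are $N$-solitons, because the products of $N$ elementary factors with zeros in $\overline\Omega$ form a compact set. The uniform bounds and (7.2)–(7.3) then pass to the limit.

For $s$ below these thresholds, the theorems are estimates on more regular solutions, with constants independent of the higher norms. No well-posedness in $H^s$ is claimed there.
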